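\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bI{\mathbf{I}}
\def\Vol{\mathrm{Vol}}
\def\Id{\mathrm{Id}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}

\begin{document}

\title{Escape rate per site in map lattices with holes, beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet and Fernandez proved that the escape rates of the periodic approximations of a coupled map lattice grow linearly with the period when the coupling is weak and decays exponentially. We define the escape rate per site from small neighborhoods of the repeller directly on the infinite lattice. We show that it exists, and obeys a space-time Eckmann-Ruelle formula, whenever the repeller is uniformly expanding. The coupling can be any summable convolution on $\Z^d$ and no Markov structure is needed. For local maps of constant slope, the result holds at every coupling strength. At weak coupling, periodic approximations converge to this rate, with the space and time limits taken in any order. Beyond weak coupling, an embedding of Wang tilings shows that they can diverge although the repeller is expanding.
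\end{abstract}

\section{Introduction}
In a finite dimensional system with holes, the volume of the points that stay near a hyperbolic repeller decays exponentially in time. The rate is the smallest difference between the sum of positive Lyapunov exponents and the entropy of an invariant measure \cite{BR75,ER85,Y90}; see \cite{DW12} for general holes and \cite{BBS99} for a non-hyperbolic counterexample. In a Coupled Map Lattice (CML), every site may fall into a hole. One then expects a rate proportional to the number of sites, as for the entropy of extended systems \cite{CE99}.

Bardet and Fernandez \cite{BF11} confirmed this for the $L$-periodic approximations of a CML on $\Z$, by showing that their escape rates $\gamma_L$ have an asymptotic slope $\gamma_\infty=\lim\gamma_L/L$. Their local map is $C^2$ and Markov. Their coupling decays exponentially and is so weak that the symbolic dynamics is that of the uncoupled system. They asked, among other questions, whether the space and time limits commute and whether $\gamma_\infty$ can be read off the space-time action. Later, Coutinho and Fernandez \cite{CF13} gave extensive bounds on the entropy of chains of Lorenz-type maps whose codes are pruned by the coupling. Bahsoun and S\'elley \cite{BS22} computed first order rates per site in finite lattices coupled by rare collisions.

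This paper asks how far the theorem of \cite{BF11} extends. The decay, smoothness and dimension assumptions turn out to be unnecessary, but the weak coupling assumption cannot be removed. The obstruction comes from the periodic boundary conditions. Once the rate is defined on the infinite lattice itself, it exists throughout the expanding regime, and at all coupling strengths for maps of constant slope.

After describing the systems (section 2), we state the result for the infinite lattice (section 3.1). We then compare it with periodic approximations (section 3.2) and give the counterexamples (section 3.3, proved in the appendices). The main proof (section 4) follows the volume lemma strategy of Bowen and Ruelle \cite{BR75}, which Bardet and Ben Arous \cite{BB04} adapted to space-time for weakly coupled circle maps. We use the partition function of \cite{BF11}. Instead of estimating the distortion inside cylinders, we compare orbits with periodic pseudo-orbits over a fixed time interval.

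\section{Lattices of maps with holes at arbitrary coupling}
Let $d\geq1$ and let $\|\cdot\|$ denote the norm of $\ell^\infty(\Z^d)$ and the induced operator norm. The CML is $F=C\circ F_0$, where
\[
(F_0x)_s=f(x_s),\qquad (Cx)_s=\sum_{m\in\Z^d}c_mx_{s-m},
\]
and $\{c_m\}$ is any real summable sequence. We put $\hat c(\omega)=\sum_mc_me^{2i\pi m\cdot\omega}$ and $x^t_s=(F^tx)_s$. The {\bf diffusive coupling} of strength $\epsilon$ is the case $d=1$, $c_0=1-\epsilon$, $c_{\pm1}=\epsilon/2$.

Let $I$ be the union of $N$ disjoint compact intervals $I_i$, $i\in\mathcal A$. A superscript $\eta$ on a set denotes its closed $\eta$-neighborhood. We fix $\eta_0>0$ such that the $I_i^{\eta_0}$ are disjoint, and we assume that $f$ is $C^1$ with non-vanishing derivative on $I^{\eta_0}$. Other values of $f$ never matter, so we take $f$ bounded and continuous on $\R$. With $\bI=I^{\Z^d}$, the {\bf repeller}
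\[
K=\bigcap_{t\geq0}F^{-t}\bI
\]
is assumed to be non-empty. It is {\bf isolated} if $K^r\subset\bI$ for some $r>0$; in that case only $f|_I$ is relevant. The {\bf code} of an orbit is the array $\theta$ defined by $x^t_s\in I^{\eta_0}_{\theta^t_s}$.

In the product topology, $F$ is continuous on bounded sets and $K$ is compact. Together with the translations, $F$ generates an action of $\Z^d\times\N$ on $K$. We consider two classes of systems.
\begin{itemize}
\item[(E)] {\bf Expanding repeller.} The function $\hat c$ has no zero, and there is $k\geq1$ such that $\sup_{x\in K}\|(DF^k(x))^{-1}\|<1$.
\item[(A)] {\bf Constant slope.} The derivative $f'$ equals a constant $a$ on $I^{\eta_0}$. The coupling is arbitrary, possibly non-invertible.
\end{itemize}
When $\hat c$ has no zero, $C^{-1}$ is a summable convolution by Wiener's lemma. Condition (E) holds as soon as $\|C^{-1}\|<\min_I|f'|$. For the diffusive coupling, it suffices that $(1-2\epsilon)\min_I|f'|>1$.

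As in \cite{BF11}, call $f$ a {\bf Pianigiani-Yorke map} if $|f'|>1$ on $I$, if every $I_j$ that meets $f(I_i)$ lies in its interior (written $i\to j$), and if the graph so defined is irreducible. We only ask for $C^1$ regularity. Let $\Omega\subset\mathcal A^\N$ be the set of infinite paths of this graph.

\begin{Thm}{\rm\cite{AF00,BF11}}\label{WEAK}
For every Pianigiani-Yorke map $f$, there is $\epsilon_f>0$ such that $\|\Id-C\|<\epsilon_f$ implies the following: $\|C^{-1}\|<\min_I|f'|$, the repeller is isolated, and the coding is a bijection from $K$ onto $\Omega^{\Z^d}$.
\end{Thm}

This is stated there for $d=1$, but the argument is general and we shall use it again. Put $\bI_{\theta^t}=\prod_sI_{\theta^t_s}$. If $\|C^{-1}\|<\min_I|f'|$ and
\begin{equation}\label{COVER}
C^{-1}\bI_{\theta^{t+1}}\subset F_0\bI_{\theta^t},\quad\forall t\geq0,
\end{equation}
then the inverse branches are uniform contractions, so exactly one point of $K$ has code $\theta$. When $C$ is close to $\Id$, (\ref{COVER}) holds with a uniform margin for $\theta\in\Omega^{\Z^d}$. For any other $\theta$, the two sides are disjoint for some $t$.

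\section{Escape rate per site}
\subsection{Approach via the infinite lattice}
Given $0\leq\eta\leq\eta_0$, a {\bf neighborhood of margin $\eta$} is a translation invariant set $U$ such that $K^r\subset U\subset\bI^\eta$ for some $r>0$. Examples are $K^\eta$ and $\bI^\eta$ for $\eta>0$. If $K$ is isolated, then $\bI$ and all small $K^r$ have margin $0$.

Let $U_T$ be the set of $x$ such that $F^tx\in U$ for $0\leq t\leq T$. Let $\pi_L$ be the projection onto the coordinates in $\Lambda_L=\{0,\dots,L-1\}^d$, and let $\Vol$ be outer Lebesgue measure. The volume of a projection is submultiplicative under disjoint unions of windows, so the limit
\[
v_T(U)=\lim_{L\to\infty}\frac1{L^d}\log\Vol(\pi_LU_T)
\]
exists. It involves no boundary condition. The lower and upper {\bf escape rates per site} are
\[
\underline\gamma(U)=\liminf_{T\to\infty}\frac{-v_T(U)}T,\qquad\overline\gamma(U)=\limsup_{T\to\infty}\frac{-v_T(U)}T.
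\]

Put $j=|\hat c|$ in case (E) and $j=\max(|\hat c|,1/|a|)$ in case (A); these agree when both conditions hold. For a probability $\mu$ on $K$ that is invariant under the $\Z^d\times\N$ action, let $h_\mu$ be its entropy for this action, and let
\[
\lambda_\mu=\lambda_C+\int\log|f'(x_0)|\,d\mu,\qquad\lambda_C=\int_{[0,1]^d}\log j(\omega)\,d\omega.
\]
This is the unstable volume growth per site. We define
\[
\gamma_\infty=\inf_\mu\,(\lambda_\mu-h_\mu).
\]

\begin{Thm}\label{MAIN}
Assume {\rm(E)} or {\rm(A)}. There is a function $\Delta$ with $\lim_{\eta\to0}\Delta(\eta)=\Delta(0)=0$ such that every neighborhood $U$ of margin $\eta$ satisfies
\[
\gamma_\infty-\Delta(\eta)\leq\underline\gamma(U)\leq\overline\gamma(U)\leq\gamma_\infty.
\]
In particular, if $K$ is isolated, then $-v_T(U)/T\to\gamma_\infty$ for every small enough neighborhood. In case {\rm(A)},
\[
\gamma_\infty=\int_{[0,1]^d}\log^+|a\hat c(\omega)|\,d\omega-h_{\rm code},
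\]
where $h_{\rm code}$ is the topological entropy of the space-time subshift formed by the codes of $K$.
\end{Thm}

The last formula covers the diffusively coupled Lorenz-type map $f(x)=ax+(1-a)\mathbf 1_{x\geq1/2}$ for every $\epsilon\in[0,1]$, including the range where some Fourier modes contract. This example is treated in \cite{BF11} for $a(1-2\epsilon)>2$, where $h_{\rm code}=\log2$.

\subsection{Approach via periodic approximations}
We identify $L$-periodic configurations with points of $\R^{\Lambda_L}$. Let $U^L_T$ and $K_L$ be the sets of $L$-periodic points of $U_T$ and $K$. The rate studied in \cite{BF11} is
\[
\gamma_L(U)=-\lim_{T\to\infty}\frac1T\log\Vol(U_T^L).
\]
We say that $K$ has the {\bf gluing property} if, for every $\delta>0$, there is $R$ such that for all $L>R$ and $x\in K$, some $\tilde x\in K_L$ satisfies
\[
|\tilde x^t_s-x^t_s|\leq\delta,\quad\forall s\in\Lambda_{L-R},\ t\geq0.
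\]

\begin{Thm}\label{PER}
Assume {\rm(E)} or {\rm(A)}.
\begin{itemize}
\item[(a)] If $U$ has margin $0$, then $\gamma_L(U)$ exists for every $L$ (it is $+\infty$ if $K_L=\emptyset$) and does not depend on $U$. Moreover $\liminf\gamma_L/L^d\geq\gamma_\infty$.
\item[(b)] If in addition $K$ has the gluing property, then
\[
\lim_{L\to\infty}\frac{\gamma_L}{L^d}=-\lim_{\min(L,T)\to\infty}\frac{\log\Vol(U^L_T)}{L^dT}=\gamma_\infty.
\]
This applies to every $C^1$ Pianigiani-Yorke map and every summable coupling with $\|\Id-C\|<\epsilon_f$.
\item[(c)] If $d=1$ and the neighborhood is $U=\bI^\eta$, then the bounds of Theorem \ref{MAIN} remain true when $v_T(U)$ is replaced by $\limsup_L\frac1L\log\Vol(U_T^L)$. No gluing property is needed.
\end{itemize}
\end{Thm}

Part (b) contains the main theorem of \cite{BF11}. It shows that the space and time limits commute, whether the inner limit in $L$ is read as an upper or a lower limit. It also expresses the slope in terms of the space-time action. These are the first and last questions of \cite{BF11}.

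\subsection{Counterexamples}
One would like $\gamma_L/L$ to converge for every expanding CML. This is false. Recall that {\bf Wang tiles} are unit squares with colored edges, to be placed on $\Z^2$ so that adjacent edges match.

\begin{Thm}\label{TILES}
Let $C$ be the diffusive coupling with any $\epsilon\in(0,\frac12)$, and let $\tau$ be a non-empty finite set of Wang tiles. There are a piecewise affine Pianigiani-Yorke map $f$ and a number $g$ such that {\rm(E)} holds, $K$ is isolated, and
\begin{itemize}
\item[$\bullet$] $\gamma_\infty\leq g$ if $\tau$ tiles the plane, and $\gamma_\infty\geq g+1$ otherwise;
\item[$\bullet$] $\gamma_L\leq Lg+o(L)$ for those $L\in3\N$ that are a horizontal period of some tiling, and $\gamma_L\geq L(g+1)+o(L)$ for all other $L$.
\end{itemize}
\end{Thm}

Three consequences follow.
\begin{itemize}
\item[$\bullet$] With a single monochrome tile, $\gamma_L/L$ has no limit.
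\item[$\bullet$] Berger \cite{B66} found tile sets that tile the plane but admit no periodic tiling. For these, $\liminf\gamma_L/L\geq\gamma_\infty+1$, so by Theorem \ref{PER}(c) the order of the space and time limits matters.
\item[$\bullet$] For $\epsilon=\frac14$, the map $f$ can be taken with rational data, and $f$ and $g$ are computable from $\tau$. Since tilability is undecidable \cite{B66}, no algorithm computes $\gamma_\infty$ from $f$ to within $\frac13$. This parallels the uncomputability of the entropy of two-dimensional subshifts of finite type \cite{HM10}.
\end{itemize}

Nor can the alternative ``(E) or (A)'' be dropped from Theorem \ref{MAIN}. A {\bf sub-repeller} is the repeller obtained by keeping only some of the intervals $I_i$.

\begin{Pro}\label{HETERO}
For the diffusive coupling with $\epsilon=\frac14$, there are a piecewise affine map with $|f'|>1$ and numbers $g'<g$ with the following properties. All invariant measures of $K$ are carried by the union of two sub-repellers, which satisfy {\rm(A)} and {\rm(E)} respectively and both have $\gamma_\infty=g$. However, $\overline\gamma(U)\leq g'$ for every neighborhood $U$ of $K$.
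\end{Pro}

The following questions are not settled here.
\begin{itemize}
\item[$\bullet$] Without (E) or (A), the variational formula can fail. Do $\underline\gamma(U)$ and $\overline\gamma(U)$ still have a common limit as the margin tends to $0$?
\item[$\bullet$] Does $\gamma_L/L$ converge for the Lorenz-type map when $a(1-2\epsilon)\leq2$?
\end{itemize}

\section{Proof of Theorems \ref{MAIN} and \ref{PER}}
Throughout, $n=L^d$, the Euclidean norm of $\R^{\Lambda_L}$ is $|\cdot|_2$, and $\kappa$ stands for constants that depend only on the system. Distances in $\Z^d$ are measured in the maximum norm. We put
\[
Q_{L,T}=\Lambda_L\times\{0,\dots,T-1\},\qquad X^\eta_T=\bigcap_{t=0}^TF^{-t}\bI^\eta,\qquad J_L=\prod_{\omega\in L^{-1}\Lambda_L}j(\omega).
\]
The sets $X_T^\eta$ are compact in the product topology, and $X^{\eta,L}_T$ denotes their $L$-periodic points. Since $j$ is continuous and positive, $\log J_L=n\lambda_C+o(n)$.

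\paragraph{First step: Extended branches and locality.}
Let $f_i$ be the $C^1$ diffeomorphism of $\R$ that equals $f$ on $I_i^{\eta_0}$ and is affine on either side of this interval. Let $\psi$ be a common modulus of continuity of the functions $\log|f_i'|$. Given any array $\theta$ of symbols, a {\bf $\theta$-orbit} is a sequence $y^0,\dots,y^T$ in $\ell^\infty(\Z^d)$ such that
\[
y^{t+1}=C\big(f_{\theta^t_s}(y^t_s)\big)_{s\in\Z^d}.
\]
It is an $F$-orbit whenever $y^t_s\in I^{\eta_0}_{\theta^t_s}$ for all $s$ and $t<T$. Its {\bf weight} is
\[
w_{L,T}(y)=\prod_{(s,t)\in Q_{L,T}}|f'_{\theta^t_s}(y^t_s)|^{-1}.
\]
The weight of a point of $X^{\eta_0}_T$ is that of its orbit, taken with its own code.

On periodic configurations, $C$ is diagonal in the Fourier basis. Hence, in case (E) and for $L$-periodic $\theta$, the map $y^T\mapsto y^0$ is a diffeomorphism of $\R^{\Lambda_L}$ with
\begin{equation}\label{JAC}
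\left|\det\frac{\partial y^0}{\partial y^T}\right|=J_L^{-T}w_{L,T}(y).
\end{equation}

\begin{Lem}\label{LOCAL}
Fix $T$ and $M$. All $\theta$-orbits with $\|y^0\|\leq M$ are bounded by some $M'$. For every $\delta>0$ there is $R$ with the following property. Let $y$ be a $\theta$-orbit and $\tilde y$ a $\tilde\theta$-orbit with $\|y^0\|,\|\tilde y^0\|\leq M$. If $\theta=\tilde\theta$ and $|y^0-\tilde y^0|\leq1/R$ at all sites within distance $R$ of $s$, then $|y^t_s-\tilde y^t_s|\leq\delta$ for $0\leq t\leq T$.

The same holds for $F$-orbits, with no condition on codes. In case {\rm(E)}, it also holds for $\theta$-orbits with $y^T,\tilde y^T$ in place of $y^0,\tilde y^0$.
\end{Lem}

\begin{proof}
Boundedness is clear. A summable convolution is continuous on bounded sets in the product topology. So $(\theta,y^0)\mapsto(y^t_0)_{t\leq T}$ is continuous on a compact product space, hence uniformly continuous. Translation invariance gives the claim at any site. The same argument applies to $F$ and, using $C^{-1}$ and $f_i^{-1}$, to backward orbits.
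\end{proof}

\paragraph{Second step: Pressure and partition functions.}
A set $E\subset K$ is $(L,T,\delta)$-separated if the orbits of any two of its points differ by more than $\delta$ somewhere in $Q_{L,T}$. Let $S_{L,T}(\delta)$ be the supremum of $\sum_{x\in E}w_{L,T}(x)$ over such sets. The translates of the coordinate $x_0$ generate the topology of $K$. Therefore the pressure of $-\log|f'(x_0)|$ for the space-time action is
\begin{equation}\label{PRESS}
P=\lim_{\delta\to0}\liminf_{L,T\to\infty}\frac{\log S_{L,T}(\delta)}{nT}=\sup_\mu\Big(h_\mu-\int\log|f'(x_0)|\,d\mu\Big).
\end{equation}
The second equality is the variational principle \cite{M76,R78}, in which lower and upper limits give the same value. Thus $\gamma_\infty=\lambda_C-P$.

For a compact set $X\subset X^{\eta_0}_T$, define
\[
Z_{L,T}(X)=\sum_{p\in\mathcal A^{Q_{L,T}}}\max\{w_{L,T}(x):x\in X\text{ has code }p\text{ on }Q_{L,T}\},
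\]
where $\max\emptyset=0$, and put
\[
P_0=\inf_{L,T}\frac{\log Z_{L,T}(K)}{nT},\qquad\Delta(\eta)=\inf_{L,\ T\leq k}\frac{\log Z_{L,T}(X^\eta_k)}{nT}-P_0\geq0.
\]
If $\delta$ is smaller than the gaps between the intervals, then $Z_{L,T}(K)\leq S_{L,T}(\delta)$. Hence $P_0\leq P$.

\begin{Lem}\label{PART}
We have $\lim_{\eta\to0}\Delta(\eta)=\Delta(0)=0$ and
\[
\limsup_{L,T\to\infty}\frac{\log Z_{L,T}(X^\eta_T)}{nT}\leq P_0+\Delta(\eta).
\]
\end{Lem}

\begin{proof}
As $k\to\infty$ and $\eta\to0$, the compact sets $X^\eta_k$ decrease to $K$. Prescribing the code on $Q_{L,T}$ is a closed condition and $w_{L,T}$ is continuous. So $Z_{L,T}(X^\eta_k)\to Z_{L,T}(K)$, which proves the first claim.

Now fix $L_0$ and $T_0\leq k$. Cut $Q_{L,T}$ into translates of $Q_{L_0,T_0}$ that start no later than time $T-k$, together with $o(nT)$ remaining points. Each translate contributes a factor at most $Z_{L_0,T_0}(X^\eta_k)$ to $Z_{L,T}(X^\eta_T)$. Each remaining point contributes a factor at most $N/\min_{I^{\eta_0}}|f'|$. Taking the infimum over $L_0,T_0,k$ concludes the proof.
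\end{proof}

\paragraph{Third step: Upper bounds on volumes.}
\begin{Lem}\label{UP}
For all $L$ and $T$,
\[
\Vol(X^{\eta,L}_T)\leq\kappa^nJ_L^{-T}Z_{L,T}(X^{\eta,L}_T).
\]
For fixed $T$, as $L\to\infty$,
\[
\Vol(\pi_LX^\eta_T)\leq\kappa^ne^{o(n)}J_L^{-T}Z_{L,T}(X^\eta_T).
\]
\end{Lem}

\begin{proof}
We start with the second bound. Choose $M$ with $I^{\eta_0}\subset[-M,M]$. Fix $p\in\mathcal A^{Q_{L,T}}$, let $\tilde\theta$ be its periodic extension, and let $Y$ be the set of points of $X^\eta_T$ with code $p$ on $Q_{L,T}$. For $y\in Y$, let $\tilde y$ be the $\tilde\theta$-orbit that starts from the periodic extension of $\pi_Ly$.

By Lemma \ref{LOCAL}, for each $\delta>0$ the orbits $y$ and $\tilde y$ are $\delta$-close at all but $O(L^{d-1})$ sites of $\Lambda_L$, and they are bounded by $M'$ at the others. So for large $L$, uniformly in $p$ and $y$,
\begin{equation}\label{COMP}
|\tilde y^0|_2^2+|\tilde y^T|_2^2\leq3M^2n,\qquad w_{L,T}(\tilde y)\leq e^{o(n)}w_{L,T}(y).
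\end{equation}

A Euclidean ball of radius $O(\sqrt n)$ in $\R^n$ has volume at most $\kappa^n$. In case (E), (\ref{JAC}) and (\ref{COMP}) therefore give
\[
\Vol(\pi_LY)\leq\kappa^ne^{o(n)}J_L^{-T}\max_Yw_{L,T}.
\]
In case (A), the difference $z$ of two points of $\pi_LY$ lies in the ellipsoid $|z|_2^2+|(aC)^Tz|_2^2\leq12M^2n$. Its volume is at most
\[
\kappa^n\prod_{\omega\in L^{-1}\Lambda_L}\big(1+|a\hat c(\omega)|^{2T}\big)^{-1/2}\leq\kappa^nJ_L^{-T}|a|^{-nT},
\]
which is the same bound because all weights equal $|a|^{-nT}$. It remains to sum over $p$.

For the first bound, repeat the argument with periodic $y$. Then $\tilde y=y$, and (\ref{COMP}) holds for all $L$ and $T$ with no error term.
\end{proof}

\paragraph{Fourth step: Lower bounds on volumes.}
Let $B_T(x,r)$ be the set of $y$ such that $\|F^ty-F^tx\|\leq r$ for $0\leq t\leq T$. To treat contracting modes we use \v Sid\'ak's inequality \cite{S67}: the centered Gaussian measure of a finite intersection of symmetric slabs is at least the product of their measures. Its use for volumes of polytopes is classical, see \cite{G88}.

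\begin{Lem}\label{SLABS}
Let $T\geq1$ and let $D_0,\dots,D_T,G$ be linear maps of $\R^n$, with $G$ invertible and $|D_tG^{-1}|_2\leq1$ for all $t$. Then
\[
\Vol\{z:\|D_tz\|\leq r,\ 0\leq t\leq T\}\geq\Big(\frac r{\kappa T}\Big)^n|\det G|^{-1}.
\]
\end{Lem}

\begin{proof}
In the variable $Gz$, this set is an intersection of $n(T+1)$ symmetric slabs of half-width at least $r$. Take the Gaussian measure with covariance $\sigma^2\Id$, where $\sigma^2=r^2/(T+2)$. By Chebyshev's inequality each slab has measure at least $1-\frac1{T+2}$, so the intersection has measure at least $e^{-n}$. The density is at most $(2\pi\sigma^2)^{-n/2}$, and the bound follows.
\end{proof}

\begin{Lem}\label{LOW}
There is $r_0>0$ such that the following holds for $x\in K$, $0<r\leq r_0$ and $T\geq1$. Put
\[
\mathcal B=\Big(\frac r{\kappa T}\Big)^ne^{-nT\psi(r)}J_L^{-T}w_{L,T}(x).
\]
If $x\in K_L$, the $L$-periodic points of $B_T(x,r)$ have volume at least $\mathcal B$. For any $x\in K$, we have $\Vol(\pi_LB_T(x,r))\geq e^{-o(n)}\mathcal B$ as $L\to\infty$ with $T$ and $r$ fixed, uniformly in $x$.
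\end{Lem}

\begin{proof}
In case (A), take $r_0=\eta_0$. Then $B_T(x,r)$ contains $x+z$ for every $L$-periodic $z$ such that $\|(aC)^tz\|\leq r$ for $0\leq t\leq T$. Both claims follow from Lemma \ref{SLABS}, with $G$ the Fourier multiplier $\max(1,|a\hat c|)^T$.

Consider case (E), and let $\theta$ be the code of $x$. The maps $y^{t+k}\mapsto y^t$ along $\theta$-orbits have uniformly continuous derivatives, uniformly in $\theta$. At $x^{t+k}$, the norms of these derivatives are bounded by a constant smaller than $1$. So these maps are $1$-Lipschitz on balls of some fixed radius $r_0\leq\eta_0$ around $x^{t+k}$. Fewer than $k$ further steps cost a bounded factor. Hence there is $\kappa_1\geq1$ such that
\begin{equation}\label{BACK}
\|y^T-x^T\|\leq r_0\ \Longrightarrow\ \|y^t-x^t\|\leq\kappa_1\|y^T-x^T\|,\quad0\leq t\leq T.
\end{equation}
If $x\in K_L$, the periodic $\theta$-orbits with $\|y^T-x^T\|\leq r/\kappa_1$ thus start in $B_T(x,r)$. Their weights are at least $e^{-nT\psi(r)}w_{L,T}(x)$, and (\ref{JAC}) gives the first claim.

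For general $x$, let $\Theta\geq1$ be a Lipschitz constant for one forward step of all $\theta$-orbits, and put $\rho=\frac r2\Theta^{-T}$. Let $R$ be given by the backward form of Lemma \ref{LOCAL} with $\delta=\rho$, and put $\Lambda^+=\{-R,\dots,L+R-1\}^d$. For $u$ supported in $\Lambda^+$ with $\|u\|\leq r/(2\kappa_1)$, consider two orbits:
\begin{itemize}
\item[$\bullet$] the $\theta$-orbit $y$ that ends at $x^T+u$;
\item[$\bullet$] the $(L+2R)$-periodic orbit $\tilde y$ whose symbols and endpoint agree with those of $y$ on $\Lambda^+$.
\end{itemize}
By (\ref{BACK}), $y$ stays within $r/2$ of the orbit of $x$. By Lemma \ref{LOCAL}, $\tilde y$ stays within $\rho$ of $y$ on $\Lambda_L$. By the choice of $\rho$, the configuration equal to $\tilde y^0$ on $\Lambda_L$ and to $y^0$ elsewhere belongs to $B_T(x,r)$. So, as $u$ varies, the points $\tilde y^0$ form a subset of
\[
\pi_LB_T(x,r)\times[-M',M']^{\Lambda^+\setminus\Lambda_L}.
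\]
On $\Lambda_L$, the orbit $\tilde y$ is within $r$ of that of $x$, and $\Lambda^+\setminus\Lambda_L$ has $o(n)$ sites. By (\ref{JAC}) on the torus of side $L+2R$, this subset has volume at least
\[
(r/\kappa_1)^ne^{-nT\psi(r)-o(n)}J_L^{-T}w_{L,T}(x).
\]
Dividing by $(2M')^{|\Lambda^+\setminus\Lambda_L|}=e^{o(n)}$ gives the second claim.
\end{proof}

\paragraph{Fifth step: The rate of the infinite lattice.}
Let $U$ have margin $\eta$. Since $U_T\subset X^\eta_T$, Lemmas \ref{PART} and \ref{UP} give
\begin{equation}\label{ONE}
\underline\gamma(U)\geq\lambda_C-P_0-\Delta(\eta).
\end{equation}

For the other bound, fix $\delta>0$ and $r\leq\min(r_0,\delta/3)$ with $K^r\subset U$. Then $B_T(x,r)\subset U_T$ for every $x\in K$. Fix $T$, and let $R$ be given by Lemma \ref{LOCAL} for $F$-orbits and precision $\delta/3$. Take an $(L-2R,T,\delta)$-separated set, and translate it so that its window is centered in $\Lambda_L$.

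The sets $\pi_LB_T(x,r)$ associated with its points are disjoint. Indeed, two configurations that agree on $\Lambda_L$ have $\delta/3$-close orbits on the smaller window, and $2r+\delta/3\leq\delta$. The two windows differ by $o(n)$ sites, so Lemma \ref{LOW} yields
\[
v_T(U)\geq\log\frac r{\kappa T}-T\psi(r)-T\lambda_C+\liminf_{L\to\infty}\frac{\log S_{L,T}(\delta)}n.
\]
Divide by $T$ and let $T\to\infty$, then $r\to0$, then $\delta\to0$. By (\ref{PRESS}),
\begin{equation}\label{TWO}
\overline\gamma(U)\leq\lambda_C-P=\gamma_\infty.
\end{equation}

Applying (\ref{ONE}) and (\ref{TWO}) to $U=\bI^\eta$ and letting $\eta\to0$ shows that $P\leq P_0$. Hence $P=P_0$, and (\ref{ONE}), (\ref{TWO}) are the required bounds. In case (A), $P_0=h_{\rm code}-\log|a|$, which gives the explicit formula. This proves Theorem \ref{MAIN}.

\paragraph{Sixth step: Periodic approximations.}
(a) The sequence $Z_{L,T}(K_L)$ is submultiplicative in $T$, so $P_L=\lim_T\frac1T\log Z_{L,T}(K_L)$ exists in $[-\infty,\infty)$. The proof of Lemma \ref{PART}, cutting in time only, gives $\limsup_T\frac1T\log Z_{L,T}(X^{0,L}_T)\leq P_L$. With Lemma \ref{UP}, this bounds $\Vol(U^L_T)$ from above.

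For a lower bound, choose a maximizer $x\in K_L$ for each non-zero term of $Z_{L,T}(K_L)$. For small $r$, the balls $B_T(x,r)$ are disjoint and contained in $U_T$. Apply Lemma \ref{LOW}, let $T\to\infty$ and then $r\to0$. The two bounds match, and we obtain
\begin{equation}\label{GL}
\gamma_L(U)=\log J_L-P_L.
\end{equation}
Lemmas \ref{PART} and \ref{UP} also give
\begin{equation}\label{JOINT}
\limsup_{L,T\to\infty}\frac{\log\Vol(U^L_T)}{nT}\leq-\gamma_\infty,
\end{equation}
which implies $\liminf\gamma_L/L^d\geq\gamma_\infty$.
\medskip

\noindent
(b) Fix a small $\delta$ and let $R$ be given by the gluing property. Take an $(L-R,T,3\delta)$-separated set and replace each of its points $x$ by $\tilde x\in K_L$. The new points are $(L,T,\delta)$-separated, and
\[
w_{L,T}(\tilde x)\geq e^{-nT\psi(\delta)-o(n)T}w_{L-R,T}(x),
\]
where $o(n)$ does not depend on $T$. For small $r\leq\delta/2$, the balls $B_T(\tilde x,r)$ are disjoint and contained in $U_T$. The first claim of Lemma \ref{LOW} gives
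\[
\liminf_{L,T\to\infty}\frac{\log\Vol(U^L_T)}{nT}\geq-\lambda_C-2\psi(\delta)+\liminf_{L,T\to\infty}\frac{\log S_{L,T}(3\delta)}{nT}.
\]
As $\delta\to0$, the right side tends to $-\gamma_\infty$. With (\ref{JOINT}), this proves that the joint limit exists. The convergence of $\gamma_L/L^d$ follows.

It remains to check the gluing property in the setting of Theorem \ref{WEAK}. There the coding is a continuous bijection between compact spaces, hence a homeomorphism. So there is $R'$ such that two points whose codes agree, at all times, within distance $R'$ of $s$ have $\delta$-close orbits at $s$. Given $x\in K$, extend periodically the restriction of its code to $\{-R',\dots,L-R'-1\}^d$. The result belongs to $\Omega^{\Z^d}$, and the corresponding point $\tilde x$ is periodic by uniqueness. The gluing property follows with $R=2R'$.
\medskip

\noindent
(c) Since $U^L_T\subset\pi_LU_T$, the upper limit is at most $v_T(U)$. Choose a small $r>0$ with $K^{2r}\subset U$. By Theorem \ref{MAIN}, it suffices to show that the upper limit is at least $v_T(K^r)$.

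Let $R$ be given by Lemma \ref{LOCAL} for $F$-orbits and precision $r$. Partition $\R$ into intervals of length $1/R$, and label each configuration by the sequence of intervals that contain its coordinates. Let $\Sigma$ be the subshift of finite type whose allowed words of length $2R+1$ are those that occur in labels of points of $(K^r)_T$. It contains all these labels, so its entropy satisfies
\[
h(\Sigma)-\log R\geq v_T(K^r).
\]
Let $y$ be a configuration whose label is in $\Sigma$. At each site, its orbit is $r$-close up to time $T$ to the orbit of some point of $(K^r)_T$. Since $U$ is a product set that contains $K^{2r}$, we get $y\in U_T$.

Consequently $\Vol(U^L_T)$ is at least $R^{-L}$ times the number of $L$-periodic sequences in $\Sigma$. For a one-dimensional subshift of finite type, the upper exponential growth rate of this number is $h(\Sigma)$ \cite{LM95}. This completes the proof of Theorem \ref{PER}.

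\appendix
\section{Proof of Theorem \ref{TILES}}
\paragraph{Construction of the map.}
A {\bf letter} is a tile together with a mark in $\Z/3\Z$. We regard the set $\mathcal U$ of letters as the set of vertices of the standard simplex in $\R^{\mathcal U}$, and we write
\[
[u,v,w]=(1-\epsilon)v+\frac\epsilon2(u+w).
\]
Let $\mathcal W$ be the set of points $[u,v,w]$, where the letters $u,v,w$ have marks of the form $k-1,k,k+1$, their tiles fit side by side in this order, and some tile fits above that of $v$. Such a point has three non-zero coordinates, the largest being $1-\epsilon$. It therefore determines the pair $\{u,w\}$ and the letter $v$, which we call its center.

On $\mathcal V=\mathcal U\cup\mathcal W$, draw an arrow $v\to u$ in the following two cases:
\begin{itemize}
\item[$\bullet$] $v\in\mathcal U$ and $u\in\mathcal V$ is arbitrary;
\item[$\bullet$] $v\in\mathcal W$, and $u$ is a letter that has the same mark as the center of $v$ and whose tile fits above the tile of this center.
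\end{itemize}
This graph is irreducible. Let $N$ be its number of arrows.

The set of all $[u,v,w]$ with $u,v,w\in\mathcal V$ is finite and contains $\mathcal V$. Choose a linear form $\varphi$ that sends its points to numbers at mutual distance at least $3$. Put $\chi=(1-2\epsilon)/2$. To each arrow $v\to u$, attach an interval $I_{vu}\subset\varphi(v)+[-\chi,\chi]$, and let $f$ map it affinely onto $\varphi(u)+[-1,1]$. The slope is $a$ if $v\in\mathcal W$, and $b=9N^2a$ if $v\in\mathcal U$. We take $a>1/(1-2\epsilon)$ so large that these intervals can be chosen disjoint.

The image of $I_{vu}$ contains the intervals $I_{uu'}$ in its interior and misses all the others. So $f$ is a Pianigiani-Yorke map. Since $\|C^{-1}\|\leq1/(1-2\epsilon)$, condition (E) holds. We put $g=\lambda_C+\log a$.

\paragraph{Description of the codes.}
An array of arrows $v^t_s\to u^t_s$ is the code of a point of $K$ if and only if
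\begin{equation}\label{RULE}
v^{t+1}_s=[u^t_{s-1},u^t_s,u^t_{s+1}],\quad\forall s\in\Z,\ t\geq0.
\end{equation}
Indeed, $x^{t+1}_s$ lies within $\chi$ of the image under $\varphi$ of the left side, and within $1$ of the image of the right side. This proves necessity. Conversely, (\ref{RULE}) implies that $C^{-1}\bI_{\theta^{t+1}}$ lies within $\frac12$ of $(\varphi(u^t_s))_s$, so (\ref{COVER}) holds. The same estimate shows that $K$ is isolated.

We claim that each row $v^t$ with $t\geq1$ lies entirely in $\mathcal U$ or entirely in $\mathcal W$. Suppose that $v^t_s$ is a vertex $e$. Vertices are extreme points, so $u^{t-1}_{s-1}=u^{t-1}_s=u^{t-1}_{s+1}=e$. The $e$-coordinate of $v^t_{s\pm1}$ is then at least $1-\epsilon/2$, and the only such point of $\mathcal V$ is $e$. The claim follows by induction along the row.

Suppose now that the rows $v^t$ and $v^{t+1}$ both lie in $\mathcal W$. Then $u^t$ is a row of letters. By (\ref{RULE}), its marks increase cyclically in one of the two directions, and its tiles fit when read in that direction. The center of $v^{t+1}_s$ is $u^t_s$, so $u^{t+1}$ has the same marks and fits above $u^t$. Adjacent letters of $u^{t+1}$ are distinct, so $v^{t+2}$ contains no vertex and lies in $\mathcal W$.

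By induction, the rows $u^t,u^{t+1},\dots$ tile a half-plane, and by compactness $\tau$ tiles the plane. If the code is $L$-periodic, then $3$ divides $L$ and this tiling can be taken with horizontal period $L$.

\paragraph{Estimate of the rates.}
Suppose that $\tau$ does not tile the plane. Then, of any two consecutive rows $v^t,v^{t+1}$ with $t\geq1$, at least one lies in $\mathcal U$. Hence
\[
Z_{L,T}(K)\leq N^{LT}(ab)^{-L\lfloor(T-1)/2\rfloor}.
\]
Since $\sqrt{ab}=3Na$, this gives $P=P_0\leq-\log(3a)$ and $\gamma_\infty\geq g+1$. Likewise, if $L$ is not a multiple of $3$ or is not a horizontal period of a tiling, the same bound holds for $Z_{L,T}(K_L)$. Then $P_L\leq-L\log(3a)$, and (\ref{GL}) gives $\gamma_L\geq L(g+1)+o(L)$.

Conversely, given a tiling, give the mark $s \bmod 3$ to the tiles of column $s$. Let $u^t$ be the row at height $t$, and define $v^t$ for $t\geq0$ from $u^{t-1}$ by (\ref{RULE}). All $v^t_s$ belong to $\mathcal W$, so we obtain a point of $K$ with weight $a^{-LT}$. Thus $P\geq-\log a$ and $\gamma_\infty\leq g$. If $3$ divides $L$ and the tiling has horizontal period $L$, this point is in $K_L$. Then $P_L\geq-L\log a$ and $\gamma_L\leq Lg+o(L)$. \qed

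\section{Proof of Proposition \ref{HETERO}}
Here $\hat c(\omega)=\frac34+\frac14\cos2\pi\omega$. Put $b=\frac32$ and
\[
\alpha(\omega)=\log(a\hat c(\omega)),\qquad\beta(\omega)=\log b+\tfrac12\log\big(\hat c(\omega)\hat c(\omega+\tfrac12)\big).
\]
We have $\hat c(\omega)\hat c(\omega+\frac12)=(17-\cos4\pi\omega)/32\geq\frac12$, so $\beta>0$. Let $g=\int\beta=\log b+\int\log\hat c$. The integral $\int\alpha^+$ vanishes for $a=1$ and exceeds $g$ for $a=b$. Fix $a\in(1,b)$ such that $\int\alpha^+=g$. Since $\alpha<0$ near $\omega=\frac12$,
\[
g':=\tfrac12\int(\alpha+\beta)^+<\tfrac12\int(\alpha^++\beta)=g.
\]

Choose four numbers $\bar p_i,\bar q_i$, $i\in\Z/2\Z$, such that formally distinct combinations $\frac34v+\frac18(u+w)$ of them differ by at least $10$. Put $p_i=\frac34\bar p_i+\frac14\bar p_{i+1}$ and $q_i=\frac34\bar q_i+\frac14\bar q_{i+1}$, and fix $\xi\in(1,a)$. Define $f$ on six disjoint intervals by
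\[
f(x)=\begin{cases}
\bar p_i+a(x-p_i)&\text{if }|x-p_i|\leq1,\\
\bar q_i+b(x-p_i-\xi)&\text{if }|x-p_i-\xi|\leq(\xi-1)/2,\\
\bar q_i+(-1)^ib(x-q_i)&\text{if }|x-q_i|\leq1,
\end{cases}
\]
and extend it affinely to a small neighborhood. Let $K'$ and $K''$ be the sub-repellers given by the first and third lines.

For $x\in K$, the separation condition forces $F_0x$ to lie within $2$ of a configuration that alternates $\bar p_0,\bar p_1$ or $\bar q_0,\bar q_1$. In the second case $Fx\in K''$. So every orbit of $K$ stays in $K'$ or eventually enters $K''$, and all invariant measures are carried by $K'\cup K''$. Each of these two sets has exactly two codes.

The set $K'$ satisfies (A), with $\gamma_\infty=\int\alpha^+=g$. On $K''$, the derivative is $\pm bC\Xi$, where $\Xi$ is multiplication by $(-1)^s$. Its square is the Fourier multiplier $e^{2\beta}$, whose inverse has norm at most $2/b^2<1$ on $\ell^\infty(\Z)$ by the Neumann series. So $K''$ satisfies (E), with $\gamma_\infty=\lambda_C-P_0=\int\log\hat c+\log b=g$.

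Finally, let $T=2k$ and $x_s=p_s+\xi a^{-k}$, with indices modulo $2$. This point belongs to $K$: we have $x^t_s=p_s+\xi a^{t-k}$ for $t\leq k$, and $x^t_s=q_s$ for $t>k$. Put $D_t=DF^t(x)$ and take $L$ even. For $t\leq k$, $D_t$ is the multiplier $e^{t\alpha}$. For $t>k$, it is a uniformly bounded operator times the multiplier $e^{k\alpha+(t-k)\beta}$. Since $\beta>0$, Lemma \ref{SLABS} applies with $G$ a constant multiple of the multiplier $e^{k(\alpha+\beta)^+}$.

As $f$ is piecewise affine, for small $r$ the set $U_T$ contains $x+z$ whenever $\|D_tz\|\leq r$ for all $t\leq T$. Therefore
\[
v_T(U)\geq-Tg'-O(\log T)
\]
for even $T$. Since $v_T(U)$ is non-increasing in $T$, we conclude that $\overline\gamma(U)\leq g'$. \qed

\end{document}
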